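\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Points on Fano varieties of genus $7$]{Rational points and zero-cycles\\ on Fano varieties of genus $7$}
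\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fano varieties of genus 7. Spinor tenfold. Hasse principle. Zero-cycles. Pfister forms.}
\subjclass[2020]{Primary 14G12. Secondary 14J45, 14C25, 14E08, 11E81.}

\begin{abstract}
Let $X$ be a smooth Fano variety of genus $7$, dimension $n\ge 3$ and index $n-2$ over a field of characteristic zero. When its fundamental line bundle is defined over the ground field, we attach to $X$ a $3$-fold Pfister form $\pi_X$.

We prove that, for $n\ge 4$, the variety $X$ has a rational point exactly when $\pi_X$ is defined and hyperbolic. It follows that all these varieties satisfy the Hasse principle and weak approximation over number fields.

For $n=3$ we show that $X$ always has a point of degree at most $2$, that $\CH_0(X)$ is infinite cyclic, and that $\pi_X$ is the only obstruction to a zero-cycle of degree $1$. This proves the local-global conjecture for zero-cycles for every prime Fano threefold of genus $7$.
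\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth Fano variety $X$ of dimension $n$ over a number field $k$, whose geometric Picard group is generated by an ample class $H$, and write $-K_X=i_XH$. A conjecture of Colliot-Th\'el\`ene \cite{ct-fib} predicts that the Brauer--Manin obstruction is the only one to the Hasse principle and to weak approximation on $X$. Its counterpart for zero-cycles, known as conjecture (E), goes back to Colliot-Th\'el\`ene and Sansuc \cite{cts} and to Kato and Saito \cite{ks}, see \cite{wittenberg}. Both become harder as the index $i_X$ decreases.

If $i_X=n+1$ or $i_X=n$, then $X$ is a form of a projective space or of a quadric, and the Hasse principle is classical.

The varieties with $i_X=n-1$ include cubics and intersections of two quadrics, which have a vast literature. They also include the linear sections of $\Gr(2,5)$. These behave very differently: by a theorem of Enriques and Swinnerton-Dyer \cite{sd}, a del Pezzo surface of degree $5$ has a rational point over any field. See \cite{sb} for a short proof.

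When $i_X=n-2$ one writes $H^n=2g-2$ and calls $g$ the genus. For $7\le g\le 10$, Mukai described these varieties over an algebraically closed field as linear sections of homogeneous spaces, see \cite{mukai-pnas}, \cite{bkm}. Their rationality over other fields was studied by Kuznetsov and Prokhorov in \cite{kp3} (for $n=3$) and \cite{kp4} (for $n\ge4$). In genus $7$ they proved that $X$ is rational over $k$ as soon as $X(k)\neq\emptyset$. This leaves the problem of deciding when a point exists. Such a variety is cut out by ten quadrics in $\p^{n+5}$, with $n\le10$, so it lies far outside the range of the circle method. Nor does it come with a fibration defined over $k$.
\medskip

In this paper we solve that problem in genus $7$, for rational points if $n\ge4$ and for zero-cycles if $n=3$. The field $k$ may be any field of characteristic zero. Two obstructions to the existence of a point are visible from the start. One is the class $\alpha_X\in\Br(k)$ which prevents $H$ from being a line bundle over $k$. If it vanishes, the quadratic relation among the ten quadrics yields a $3$-fold Pfister form $\pi_X$, which has to be hyperbolic (Proposition \ref{model} and Lemma \ref{odd}).

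We prove that for $n\ge4$ there is no further obstruction (Theorem \ref{high}). Hence the Hasse principle and weak approximation hold for all these varieties, over all number fields (Theorem \ref{global}, part \ref{global-A}). The form $\pi_X$ is moreover a complete invariant of the stable birational class (Corollary \ref{stable}).

For $n=3$ we prove that the degree identifies $\CH_0(X)$ with $\Z$ if $\pi_X$ is hyperbolic, and with $2\Z$ otherwise (Theorem \ref{three}). Conjecture (E) follows for every prime Fano threefold of genus $7$ (Theorem \ref{global}, part \ref{global-B}). We also show that $\Sym^2X$ is always rational (Proposition \ref{sym}). We do not prove the Hasse principle for rational points in dimension $3$; Remark \ref{open} says what is missing.

The main ingredient is a statement on the spinor tenfold, which requires no transversality: in the split half-spin representation of dimension $16$, every subspace of dimension $10$ contains a pure spinor defined over $k$ (Theorem \ref{spinors}). To obtain it, we first find a point of degree $2$ on a six-dimensional quadric, and then use the isotropy of that quadric to pass a quintic curve of genus one through this point. For threefolds the point of degree $2$ comes instead from the orthogonal subspace in the dual representation, which is the span of the dual curve of $X$ studied in \cite{kuz-v12}. The spinor geometry that we need is known, see \cite{esb}, \cite{mukai-curves}, \cite{kuz-spinor}. Forms of Mukai's model over a general base appear in \cite{kuz-fam} and \cite{iktt}. Lowering the degree of a closed point on a curve of genus one is a classical method for del Pezzo surfaces, cf.\ \cite{coray}.

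Section \ref{sec:pre} collects background on quadratic forms, zero-cycles and spinors. The form $\pi_X$ is constructed in Section \ref{sec:pfister}, and pure spinors are produced in Section \ref{sec:spinors}. The theorems on Fano varieties are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $k$ is a field of characteristic zero with algebraic closure $\bar k$, and $\bar X=X\times_k\bar k$. We write $\p(A)$ for the space of lines in a vector space $A$. Rational means rational over $k$.

\subsection{Notation and general results}

\subsubsection{Quadratic forms}
We denote by $\hyp$ the hyperbolic plane. The following facts can be found in \cite{lam}.
\begin{enumerate}[(Q1)]
\item A form which becomes hyperbolic over an extension of odd degree is hyperbolic (Springer).
\item A non-degenerate form of dimension $10$ with trivial discriminant and trivial Clifford invariant is similar to $\hyp\perp\pi$, where $\pi$ is a $3$-fold Pfister form (Pfister).
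\item An isotropic Pfister form is hyperbolic. Two $3$-fold Pfister forms which become hyperbolic over the same extensions of $k$ are isometric. In particular, $\pi$ is unique in (Q2).
\end{enumerate}

\subsubsection{Zero-cycles}
For a smooth projective quadric $Q$ of positive dimension, the degree map $\CH_0(Q)\to\Z$ is injective, see \cite{swan}. We also need two standard lemmas.

\begin{lem}\label{special}
Let $Z$ be a smooth integral $k$-variety and let $Y\subset\p^N\times Z$ be closed. If the generic fibre of $Y\to Z$ carries an effective zero-cycle of degree $d$, then so does the fibre over any $z\in Z(k)$.
\end{lem}

\begin{proof}
The pairs $(c,z')$ such that $c$ is supported on $Y_{z'}$ form a closed subset $Y^{(d)}$ of $\Sym^d(\p^N)\times Z$. By assumption, the generic fibre of $Y^{(d)}\to Z$ has a rational point. A regular system of parameters at $z$ defines a valuation ring of $k(Z)$ which dominates $\OO_{Z,z}$ and has residue field $k$. The valuative criterion of properness gives a $k$-point of $Y^{(d)}$ above $z$.
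\end{proof}

\begin{lem}\label{corr}
Let $X$ and $Y$ be smooth, projective and geometrically integral. Assume that $X_{k(Y)}$ and $Y_{k(X)}$ have zero-cycles of degree $1$, and that the degree is injective on $\CH_0(X_{k(X)})$. Then there is a degree-preserving injection $\CH_0(X)\to\CH_0(Y)$.
\end{lem}

\begin{proof}
The closures of the two zero-cycles are correspondences $f$ from $X$ to $Y$ and $g$ from $Y$ to $X$. They preserve the degree of zero-cycles over every extension of $k$. The restriction of $g\circ f-\Delta_X$ to the generic fibre of the first projection $X\times X\to X$ has degree zero, hence vanishes. So $g\circ f-\Delta_X$ is supported on $D\times X$, for a closed subset $D\subsetneq X$. Any zero-cycle can be moved off $D$, so $g_*f_*$ is the identity of $\CH_0(X)$.
\end{proof}

\subsection{The spinor tenfold}\label{tenfold}

Let $\pi$ be a $3$-fold Pfister form over $k$ and set $(V,q)=\hyp\perp\pi$. We write $(v,w)=q(v+w)-q(v)-q(w)$. The Clifford algebra of $q$ is split and its discriminant is trivial. So the two half-spin representations $S^+$ and $S^-$, of dimension $16$, are defined over $k$, and so is the Clifford multiplication $V\otimes S^\pm\to S^\mp$. It satisfies $vws+wvs=(v,w)s$. There is a perfect pairing between $S^+$ and $S^-$ such that
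\[
\langle vs,t\rangle=\langle vt,s\rangle ,\qquad \text{for } v\in V \text{ and } s,t\in S^\pm.
\]
The annihilator of a subspace for this pairing is denoted by $(-)^\perp$. For $s\in S^\pm$ we define $\gamma(s)\in V$ and $L_s\subset V$ by
\[
(\gamma(s),v)=\langle vs,s\rangle,\qquad L_s=\{v\in V\mid vs=0\}.
\]
If $s\neq0$, the space $L_s$ is totally isotropic, and $s$ is called {\it pure} when $\dim L_s=5$. The pure spinors form the {\it spinor tenfolds} $\Sigma^\pm\subset\p(S^\pm)$. We set $\Sigma=\Sigma^+$.

We will use the following properties, for which we refer to \cite{chevalley}, \cite{mukai-curves} and \cite{kuz-spinor}.
\begin{enumerate}[(S1)]
\item The map $s\mapsto L_s$ identifies $\Sigma^\pm$ with the two components of the variety of $5$-dimensional isotropic subspaces of $V$. The variety $\Sigma^\pm$ is arithmetically Cohen--Macaulay, and it is embedded by the ample generator of its geometric Picard group. Its ideal is generated by the $10$-dimensional space of quadrics $\gamma_v=(\gamma(-),v)$, $v\in V$.
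\item For every $s\in S^\pm$ we have $\gamma(s)\in L_s$. In particular $q(\gamma(s))=0$.
\item Let $v\neq0$ be isotropic. The spaces $S_v^\pm=\{s\in S^\pm\mid vs=0\}$ have dimension $8$ and annihilate each other. On $S_v^\pm$ we have $\gamma(s)=q_v(s)\,v$, for a non-degenerate quadratic form $q_v$, which is hyperbolic if $q$ is. Thus $\Sigma\cap\p(S_v^+)$ is the quadric $q_v=0$.
\item Let $s\in S^+$ be pure. Then $Vs\subset S^-$ has dimension $5$, and its non-zero elements are pure; likewise with the signs exchanged. The affine tangent space $T_s=(Vs)^\perp$ has dimension $11$. There is an isomorphism $T_s/ks\cong\bigwedge^2k^5$ which identifies $\Sigma\cap\p(T_s)$ with the cone over $\Gr(2,5)$ with vertex $[s]$.
\item If $x\neq x'$ are in $\Sigma(\bar k)$ and the line joining them is not contained in $\Sigma$, then $\dim (L_x\cap L_{x'})=1$.
\end{enumerate}

Let us indicate why (S3) and (S4) hold over $k$ itself when $q$ is hyperbolic. In this case $S^+=k\oplus\bigwedge^2E\oplus\bigwedge^4E$ with $E=k^5$, and by Witt's theorem it suffices to consider one $v$ and one $s$. If $v$ acts as contraction with a linear form with kernel $E'$, then $S_v^+=k\oplus\bigwedge^2E'\oplus\bigwedge^4E'$, and $q_v(a,\omega,y)$ is proportional to the hyperbolic form $ay-\frac12\omega\wedge\omega$. If $s=(1,0,0)$, then $T_s=k\oplus\bigwedge^2E$, and $\Sigma\cap\p(T_s)$ is defined by $\omega\wedge\omega=0$.

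\subsection{Fano varieties of genus 7}

A {\it Fano variety of genus $7$} is a smooth projective geometrically connected $k$-variety $X$ of dimension $n\ge3$ such that
\[
\Pic(\bar X)=\Z H,\qquad -K_{\bar X}=(n-2)H,\qquad H^n=12,
\]
with $H$ ample. For $n=3$ these are the prime Fano threefolds of genus $7$.

\begin{thm}[Mukai \cite{mukai-pnas}, see also \cite{bkm}]\label{mukai}
If $X$ is a Fano variety of genus $7$, then $n\le10$ and $\bar X$ is a transverse section of the spinor tenfold over $\bar k$ by a linear space of dimension $n+5$.
\end{thm}

\begin{thm}[Kuznetsov--Prokhorov \cite{kp3}, \cite{kp4}]\label{kp}
A Fano variety of genus $7$ with a $k$-point is rational.
\end{thm}

Consider the exact sequence
\begin{equation}\label{hs}
0\to\Pic(X)\to\Pic(\bar X)^{\Gal(\bar k/k)}\to\Br(k)\to\Br(k(X)),
\end{equation}
and let $\alpha_X\in\Br(k)$ be the image of $H$. This class is killed by the degree of every closed point of $X$. It is killed by $n-2$, because $K_X$ is defined over $k$. It is also killed by $n+6$, being the class of a Severi--Brauer variety of dimension $n+5$. So $8\alpha_X=0$, and $\alpha_X=0$ whenever $n$ is odd.

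\section{The Pfister form of a Fano variety of genus $7$}\label{sec:pfister}

Mukai observed in \cite{mukai-curves} that the quadratic space $V$ can be recovered from the equations of a linear section of $\Sigma$. Here we use this observation to descend Theorem \ref{mukai} to $k$.

\begin{prop}\label{model}
Let $X$ be a Fano variety of genus $7$ with $\alpha_X=0$. There is a unique $3$-fold Pfister form $\pi_X$ such that, for a suitable labelling of the half-spin representations of $\hyp\perp\pi_X$, the variety $X$ is isomorphic to a transverse intersection
\[
\Sigma\cap\p(A),\qquad A\subset S^+,\quad \dim A=n+6.
\]
\end{prop}

\begin{proof}
Set $W=\HH^0(X,\OO_X(H))$. Let $I\subset\Sym^2W$ be the space of quadrics containing $X$, and let $R$ be the kernel of the multiplication $\Sym^2I\to\Sym^4W$. For a point $x$ of $X$, let $I_x\subset I$ be the space of quadrics which are singular at $x$. All these spaces are compatible with field extensions.

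\begin{step}\label{recover}
{\it Suppose that $X=\Sigma\cap\p(A)$ is a transverse section, with $(V,q)$ as in Section \ref{tenfold}. Then $I\cong V$, the space $R$ is spanned by the tensor corresponding to $q$, and $I_x=L_x$.}

We may assume $k=\bar k$. By (S1) we have $W=A^*$, the map $v\mapsto\gamma_v|_A$ is an isomorphism from $V$ to $I$, and $I$ generates the ideal of $X$. Since $X$ is smooth of codimension $5$ in $\p(A)$, we get $\dim I_x=5$. The differential of $\gamma_v$ at $x$ is $t\mapsto2\langle vx,t\rangle$. Hence $L_x\subset I_x$, and equality follows.

Identify $V$ with $V^*$ by means of $q$. Then $R$ is the space of quadratic forms on $V$ which vanish on $\gamma(A)$, and it contains $q$ by (S2). Choose $A'\subset A$ of dimension $9$ such that $X'=\Sigma\cap\p(A')$ is a threefold. The union of the spaces $\p(L_x)$, for $x\in X'$, has dimension at most $7$. Let $[v]$ be a point of the $8$-dimensional quadric $q=0$ outside this union. Since $9+8>16$, there is a non-zero $s\in A'\cap S_v^+$. It is not pure, by the choice of $v$. So $\gamma(s)$ is a non-zero multiple of $v$, by (S3). Therefore every element of $R$ vanishes on the quadric $q=0$, and is a multiple of $q$.
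\end{step}

\begin{step}
{\it Descend to $k$.}

By Theorem \ref{mukai} and Step \ref{recover}, the space $R$ is a line spanned by a non-degenerate tensor. This gives a quadratic form $q_X$ on $I$, defined over $k$ and unique up to a scalar. The rule $x\mapsto I_x$ is a $k$-morphism $\rho$ from $X$ to the variety of maximal isotropic subspaces of $(I,q_X)$.

In particular $q_X$ is hyperbolic over $k(X)$. The field $k$ is algebraically closed in $k(X)$, so the discriminant of $q_X$ is trivial. Since $\alpha_X=0$, the last map in \eqref{hs} is injective, so the Clifford invariant is trivial too. By (Q2) we may take $q_X=\hyp\perp\pi_X$.

The image of $\rho$ lies in one of the two components, which we call $\Sigma$. By Step \ref{recover}, over $\bar k$ the map $\rho$ is the embedding of Theorem \ref{mukai}. Hence $\rho$ is an isomorphism onto the transverse intersection of $\Sigma$ with the linear span of $\rho(X)$, and this span is defined over $k$. The uniqueness of $\pi_X$ follows from Step \ref{recover} and (Q3).
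\end{step}
\end{proof}

Every $3$-fold Pfister form $\pi$ occurs in every dimension $3\le n\le10$. Indeed, a general linear section over $k$ of the spinor tenfold of $\hyp\perp\pi$ is a Fano variety of genus $7$, by the theorems of Bertini and Lefschetz.

\begin{dfn}
We call $X$ {\it split} if $\alpha_X=0$ and $\pi_X$ is hyperbolic.
\end{dfn}

\begin{lem}\label{odd}
If $X$ has a zero-cycle of odd degree, then $X$ is split.
\end{lem}

\begin{proof}
There is a closed point $x$ of odd degree. Since $8\alpha_X=0$, we get $\alpha_X=0$. The subspace $L_x$ shows that $\hyp\perp\pi_X$ is hyperbolic over $k(x)$, and (Q1) applies.
\end{proof}

\section{Pure spinors in linear subspaces}\label{sec:spinors}

We keep the notation of Section \ref{tenfold}. The linear sections considered here may be singular, or of excess dimension.

\subsection{Linear sections of $\Gr(2,5)$}

\begin{lem}\label{grass}
Let $\Lambda\subset\p(\bigwedge^2k^5)$ be a linear subspace containing a closed point $\xi$ of degree $2$ of $G=\Gr(2,5)$.
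\begin{enumerate}[i)]
\item If $\dim\Lambda\ge4$, then $G\cap\Lambda$ has a $k$-point.
\item If $\dim\Lambda=3$, then $G\cap\Lambda$ has an effective zero-cycle of degree $3$.
\end{enumerate}
\end{lem}

\begin{proof}
After shrinking $\Lambda$ we may assume that $r=\dim\Lambda$ is $3$ or $4$. Let $Z$ be the variety of pairs $(\xi',\Lambda')$, where $\xi'\subset G$ is a reduced subscheme of length $2$ and $\Lambda'$ is an $r$-plane containing it. This is a Grassmann bundle over the complement of the diagonal in $\Sym^2G$. So $Z$ is smooth and geometrically irreducible, and $(\xi,\Lambda)\in Z(k)$.

The locus in $Z$ where $\Lambda'$ is transverse to $G$ is open. It is not empty: take a general $\Lambda'$ over $\bar k$, and two points of $G\cap\Lambda'$. Hence the intersection $C=G\cap\Lambda'$ at the generic point of $Z$ is transverse.

If $r=4$, then $C$ is a smooth geometrically connected curve of genus $1$ and degree $5$ over $k(Z)$. The line bundle $\OO_C(1)\otimes\OO_C(-\xi')$ has degree $1$, so $C$ has a $k(Z)$-point by Riemann--Roch. If $r=3$, then $C$ is \'etale of degree $5$, and $C\setminus\xi'$ has degree $3$. In both cases we conclude by Lemma \ref{special}.
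\end{proof}

\subsection{Tangent cones through a point of degree 2}

By (S4), each pure spinor $s$ gives a cone over $\Gr(2,5)$ inside $\Sigma$. The next lemma shows how to place a given point of degree $2$ on such a cone, by imposing linear conditions on $s$.

\begin{lem}\label{cone}
Let $A\subset S^+$ be a subspace which contains no pure spinor defined over $k$. Let $v\ne0$ be an isotropic vector and let $P\subset A\cap S_v^+$ be a subspace of dimension $2$. Let $s\in S_v^+$ be a pure spinor, orthogonal to $P$ with respect to $q_v$.

Then $\dim(A\cap T_s)\le4$. If equality holds, $\Sigma\cap\p(A)$ has a closed point of degree $3$.
\end{lem}

\begin{proof}
By (S3), the form $q_v$ is anisotropic on $P$. So $\Sigma\cap\p(P)$ is a closed point of degree $2$, whose geometric points $x,x'$ span $\p(P)$. The vectors $s$ and $x$ are isotropic and orthogonal for $q_v$. Hence the line joining them lies in $\Sigma$, and so in $\p(T_s)$. The same holds for $x'$, so $P\subset A\cap T_s$.

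Since $s\notin A$, projection from $[s]$ maps $\p(A\cap T_s)$ isomorphically onto a subspace $\Lambda$ of $\p(T_s/ks)$. By (S4), it identifies $\Sigma\cap\p(A\cap T_s)$ with $\Gr(2,5)\cap\Lambda$. The latter therefore has a closed point of degree $2$ and no $k$-point. Lemma \ref{grass} gives $\dim\Lambda\le3$. If $\dim\Lambda=3$, it also gives an effective zero-cycle of degree $3$, which must be a single closed point.
\end{proof}

\begin{thm}\label{spinors}
Let $A\subset S^+$ be a linear subspace and set $Y=\Sigma\cap\p(A)$.
\begin{enumerate}[i)]
\item\label{sp-two} If $\dim A=9$, then $Y$ has a closed point of degree $1$ or $2$.
\item\label{sp-ten} If $\dim A\ge10$ and $q$ is hyperbolic, then $Y(k)\ne\emptyset$.
\item\label{sp-three} If $\dim A=9$ and $q$ is hyperbolic, then $Y$ has a closed point of degree $1$ or $3$.
\item\label{sp-dual} If $\dim A=9$ and $A^\perp$ contains a pure spinor defined over $k$, then $Y(k)\neq\emptyset$.
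\end{enumerate}
\end{thm}

\begin{proof}
We assume throughout that $Y(k)=\emptyset$.

\setcounter{step}{0}
\begin{step}\label{findP}
{\it Find an isotropic vector $v\neq0$ and a $2$-dimensional subspace $P\subset A\cap S_v^+$.}

If $\dim A\ge10$, any isotropic $v$ will do, because $10+8-16=2$. If $\dim A=9$, choose a non-zero $b\in A^\perp$. The space $L_b$ is not zero: either $b$ is pure, or $\gamma(b)$ is a non-zero element of $L_b$ by (S2). Take $v\neq0$ in $L_b$. Then $b\in S_v^-$, so by (S3) the hyperplane $b^\perp$ contains both $A$ and $S_v^+$. Thus
\[
\dim(A\cap S_v^+)\ge9+8-15=2.
\]
A zero of $q_v$ on the line $\p(P)$ is a point of $Y$. This proves \eqref{sp-two}.
\end{step}

\begin{step}
{\it Prove \eqref{sp-ten} and \eqref{sp-three}.}

Now $q_v$ is hyperbolic, so $S_v^+$ has a totally isotropic subspace of dimension $4$. The orthogonal of $P$ has codimension $2$, so it contains a non-zero vector $s$ of this subspace. By (S3), $s$ is pure. We have
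\[
\dim(A\cap T_s)\ge\dim A+11-16=\dim A-5 .
\]
If $\dim A\ge10$, this contradicts Lemma \ref{cone}. If $\dim A=9$, the same lemma provides a point of degree $3$.
\end{step}

\begin{step}
{\it Prove \eqref{sp-dual}.}

Carry out Step \ref{findP} with $b$ pure. For $w\in V$ we have $vwb=(v,w)b$. So $Vb\cap S_v^+$ has dimension $4$, and it contains a non-zero vector $s=wb$ orthogonal to $P$. This vector is pure by (S4). Since $w\notin L_b$ and $L_b$ is maximal isotropic, there is $w'\in L_b$ with $(w,w')=1$. Then $w's=b$, so $T_s=(Vs)^\perp$ lies in $b^\perp$. It follows that $\dim(A\cap T_s)\ge9+11-15=5$, which contradicts Lemma \ref{cone}.
\end{step}
\end{proof}

\begin{rmk}
In \eqref{sp-three} one cannot replace $9$ by $8$. Take $k=\R$ and $v$ with $q(v)\ne0$. Multiplication by $v$ is invertible, so the form $\gamma_v$ on $S^+$ is non-degenerate. It is therefore definite on some subspace $A$ of dimension $8$, and $\Sigma\cap\p(A)$ has no real point.
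\end{rmk}

\section{Rational points and zero-cycles}\label{sec:main}

In this section $X$ is a Fano variety of genus $7$ and dimension $n$ over $k$. When $\alpha_X=0$, we write $X=\Sigma\cap\p(A)$ as in Proposition \ref{model}, and we denote by $Q_X\subset\p^7$ the quadric $\pi_X=0$.

\subsection{Varieties of dimension at least 4}

\begin{thm}\label{high}
Assume $n\ge4$. The following conditions are equivalent:
\begin{enumerate}[i)]
\item $X$ is rational;
\item $X(k)\neq\emptyset$;
\item $X$ has a zero-cycle of odd degree;
\item $X$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly i) implies ii), which implies iii). Lemma \ref{odd} shows that iii) implies iv). If $X$ is split, then $q$ is hyperbolic and $\dim A=n+6\ge10$. So $X$ has a $k$-point by Theorem \ref{spinors}, part \eqref{sp-ten}, and it is rational by Theorem \ref{kp}.
\end{proof}

For instance, suppose that all $3$-fold Pfister forms over $k$ are hyperbolic. This holds for $p$-adic fields, for totally imaginary number fields and for function fields of complex surfaces. Then every $X$ with $n\ge4$ and $\alpha_X=0$ is rational. In particular this applies to every $X$ of dimension $5$, $7$ or $9$.

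\begin{corol}\label{stable}
Assume $n\ge4$ and $\alpha_X=0$. Then $X$ is stably birational to $Q_X$. Two such varieties are stably birational if and only if their Pfister forms are isometric.
\end{corol}

\begin{proof}
The form $\pi_X$ is hyperbolic over $k(Q_X)$ and over $k(X)$. So $X$ is rational over $k(Q_X)$, and $Q_X$ is rational over $k(X)$. Hence $X\times Q_X$ is birational both to $\p^n\times Q_X$ and to $X\times\p^6$.

Conversely, stably birational smooth projective varieties have points over the same extensions of $k$, by the Lang--Nishimura lemma. We conclude by Theorem \ref{high} and (Q3).
\end{proof}

\subsection{Threefolds}

Let now $n=3$, so that $\alpha_X=0$ and $\dim A=9$. The dual section $\Gamma=\Sigma^-\cap\p(A^\perp)\subset\p^6$ is a smooth curve of genus $7$, see \cite{kuz-v12}.

\begin{thm}\label{three}
Let $X$ be a prime Fano threefold of genus $7$ over $k$.
\begin{enumerate}[i)]
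\item\label{th-two} $X$ has a closed point of degree at most $2$.
\item\label{th-three} If $X$ is split, it has a closed point of degree $1$ or $3$.
\item\label{th-chow} The degree map $\CH_0(X)\to\Z$ is injective. Its image is $\Z$ if $X$ is split, and $2\Z$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Parts \eqref{th-two} and \eqref{th-three} are special cases of Theorem \ref{spinors}. Together with Lemma \ref{odd}, they determine the image of the degree map.

For the injectivity we apply Lemma \ref{corr} with $Y=Q_X$. The threefold $X_{k(Y)}$ is split, so it has a zero-cycle of degree $1$ by what we have just seen. The quadric $Y$ has a point over $k(X)$ by Lemma \ref{odd}. Finally $X_{k(X)}$ has a rational point, so it is rational by Theorem \ref{kp}, and its group $\CH_0$ is $\Z$. We obtain a degree-preserving injection of $\CH_0(X)$ into $\CH_0(Q_X)$, on which the degree is injective.
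\end{proof}

The points of degree $2$ were constructed from vectors $b\in A^\perp$. A general pair of points arises in this way exactly once.

\begin{prop}\label{sym}
The symmetric square of $X$ is birational over $k$ to $\p(A^\perp)=\p^6$.
\end{prop}

\begin{proof}
Let $x,x'$ be general geometric points of $X$. A rational curve through one general point has anticanonical degree at least $2$, and a rational curve through two general points has anticanonical degree at least $4$. So no line of $X$ passes through $x$, and no conic of $X$ passes through both points.

By (S5), $L_x\cap L_{x'}$ is spanned by a vector $v$. The space $\p(A\cap S_v^+)$ contains the line joining $x$ and $x'$. It equals this line: otherwise it would contain a plane through $x$ and $x'$, and this plane would lie in $X$ or meet $X$ in a conic, by (S3). Hence $A+S_v^+$ is a hyperplane $b^\perp$, with $b\in A^\perp\cap S_v^-$. The rule $\{x,x'\}\mapsto[b]$ is a rational map $\Sym^2X\dashrightarrow\p(A^\perp)$ defined over $k$.

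We have $X\cap\p(S_v^+)=\{x,x'\}$, so $[v]$ determines the pair, and it moves in a family of dimension $6$. The union of the spaces $\p(L_c)$, for $c\in\Gamma$, has dimension at most $5$. Since $v\in L_b$, the spinor $b$ is not pure. Then $[v]=[\gamma(b)]$ by (S3), so $[b]$ determines the pair. Our map is thus generically injective between varieties of dimension $6$, hence birational.
\end{proof}

\subsection{Number fields}

Let $k$ be a number field. We recall the statement of conjecture (E), as formulated in \cite{wittenberg}. For a finite place $\nu$ put $C_\nu=\CH_0(X_{k_\nu})$. For an infinite place, let $C_\nu$ be the quotient of $\CH_0(X_{k_\nu})$ by the norms from the algebraic closure of $k_\nu$. Write $\widehat M=\varprojlim M/mM$ for an abelian group $M$. The conjecture asserts the exactness of the complex
\begin{equation}\label{E}
\widehat{\CH_0(X)}\longrightarrow\prod_\nu\widehat{C_\nu}\longrightarrow\Hom(\Br(X),\Q/\Z),
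\end{equation}
whose second map is the Brauer--Manin pairing.

\begin{thm}\label{global}
Let $X$ be a Fano variety of genus $7$ and dimension $n$ over a number field $k$.
\begin{enumerate}[A)]
\item\label{global-A} If $n\ge4$, then $X$ satisfies the Hasse principle and weak approximation. More precisely, $X$ is rational if and only if $\alpha_X=0$ and $X(k_\nu)\neq\emptyset$ for every real place $\nu$.
\item\label{global-B} If $n=3$, then conjecture {\rm (E)} holds for $X$. Moreover, $X$ has a zero-cycle of degree $1$ if and only if $X(k_\nu)\neq\emptyset$ for every real place $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\alpha_X=0$. The form $\pi_X$ has dimension $8$, so it is isotropic at all finite and complex places. It is hyperbolic at each real place where $X$ has a point, by Lemma \ref{odd}. By the Hasse--Minkowski theorem and (Q3) we get:
\begin{equation}\label{real}
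X(k_\nu)\ne\emptyset\ \text{ for all real }\nu\quad\Longrightarrow\quad X\text{ is split}.
\end{equation}

Let $n\ge4$. The criterion for rationality follows from \eqref{real} and Theorem \ref{high}. If $X$ has points in all completions, then $\alpha_X$ is locally trivial, hence zero by the Brauer--Hasse--Noether theorem. So $X$ is rational, and in particular it has a $k$-point and satisfies weak approximation. This proves part \ref{global-A}.

Let $n=3$. The last assertion follows from \eqref{real} and Theorem \ref{three}, since a real variety with a zero-cycle of odd degree has a real point. To study \eqref{E}, apply Theorem \ref{three} over each completion. The degree identifies $C_\nu$ with $\Z$ for finite $\nu$, and with $\Z/2$ for real $\nu$ such that $X(k_\nu)\neq\emptyset$. At the remaining places $C_\nu=0$.

Let $(d_\nu)\in\prod_\nu\widehat{C_\nu}$ be orthogonal to $\Br(X)$. Its pairing with a class $a\in\Br(k)$ is $\sum_\nu d_\nu\inv_\nu(a)$. First take $a$ with invariants $1/m$ and $-1/m$ at two finite places, and zero elsewhere. Letting $m$ and the places vary, we see that $d_\nu$ takes the same value $d\in\widehat\Z$ at all finite places. Next take $a$ with invariant $1/2$ at one finite place and at one real place $\nu$. We find $d_\nu\equiv d \pmod 2$ if $X(k_\nu)\ne\emptyset$, and $d\in2\widehat\Z$ if $X(k_\nu)=\emptyset$.

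If $X$ is split, the degree identifies $\widehat{\CH_0(X)}$ with $\widehat\Z$. Otherwise it identifies this group with $2\widehat\Z$, and then $d\in2\widehat\Z$ by \eqref{real}. In both cases $d$ defines an element of $\widehat{\CH_0(X)}$, whose image is $(d_\nu)$.
\end{proof}

\begin{rmk}\label{open}
We do not know whether a split threefold of genus $7$ always has a rational point. By \eqref{real}, a positive answer would give the Hasse principle in dimension $3$ as well. The answer is positive when $\Gamma(k)\neq\emptyset$, by Theorem \ref{spinors}, part \eqref{sp-dual}. By Theorems \ref{three} and \ref{kp}, a counterexample would become rational both over a quadratic and over a cubic extension of $k$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bkm} A.~Bayer, A.~Kuznetsov and E.~Macr\`i, \emph{Mukai models of Fano varieties}, preprint, 2025.

\bibitem{chevalley} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, New York, 1954.

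\bibitem{ct-fib} J.-L.~Colliot-Th\'el\`ene, \emph{Points rationnels sur les fibrations}, Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. 12, Springer, 2003, 171--221.

\bibitem{cts} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{On the Chow groups of certain rational surfaces: a sequel to a paper of S.~Bloch}, Duke Math. J. \textbf{48} (1981), 421--447.

\bibitem{coray} D.~Coray, \emph{Points alg\'ebriques sur les surfaces de Del Pezzo}, C. R. Acad. Sci. Paris S\'er. A \textbf{284} (1977), 1531--1534.

\bibitem{esb} L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona transformations}, Amer. J. Math. \textbf{111} (1989), 783--800.

\bibitem{iktt} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Arithmetic finiteness of Mukai varieties of genus $7$}, preprint, 2024.

\bibitem{ks} K.~Kato and S.~Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. 55, Amer. Math. Soc., 1986, 255--331.

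\bibitem{kuz-v12} A.~Kuznetsov, \emph{Derived categories of the Fano threefolds $V_{12}$}, Math. Notes \textbf{78} (2005), 537--550.

\bibitem{kuz-spinor} A.~Kuznetsov, \emph{On linear sections of the spinor tenfold. I}, Izv. Math. \textbf{82} (2018), 694--751.

\bibitem{kuz-fam} A.~Kuznetsov, \emph{Derived categories of families of Fano threefolds}, preprint, 2022.

\bibitem{kp4} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, Rationality of varieties, Progr. Math. 342, Birkh\"auser, 2021, 249--290.

\bibitem{kp3} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, Amer. J. Math. \textbf{145} (2023), 335--411.

\bibitem{lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{mukai-pnas} S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

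\bibitem{mukai-curves} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. \textbf{117} (1995), 1627--1644.

\bibitem{sb} N.~Shepherd-Barron, \emph{The rationality of quintic Del Pezzo surfaces -- a short proof}, Bull. London Math. Soc. \textbf{24} (1992), 249--250.

\bibitem{swan} R.~G.~Swan, \emph{Zero cycles on quadric hypersurfaces}, Proc. Amer. Math. Soc. \textbf{107} (1989), 43--46.

\bibitem{sd} H.~P.~F.~Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree $5$}, Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972, 287--290.

\bibitem{wittenberg} O.~Wittenberg, \emph{Z\'ero-cycles sur les fibrations au-dessus d'une courbe de genre quelconque}, Duke Math. J. \textbf{161} (2012), 2113--2166.

\end{thebibliography}

\end{document}
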